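# Global well-posedness & absence of rupture in Marangoni-driven surfactant spreading

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin liquid film driven only by the Marangoni stress of an insoluble surfactant obeys a hyperbolic–parabolic system in which the film height can jump. We prove that in one space dimension this system has a unique global entropy solution, for every positive surface diffusivity and every convex, decreasing equation of state. The data may be arbitrarily large, the initial height may be discontinuous, and the surfactant may be absent from part of the film. The height stays bounded away from zero for all time and converges exponentially to a frozen profile. Existence rests on a change of variables in which the surfactant flux damps the total variation of the film. Uniqueness and Hölder stability are proved for a general class of systems with rank-one diffusion.

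## 1. Introduction

This paper concerns the system

$$
\begin{cases}
\partial_t h+\partial_x\big(\tfrac12h^2\,\partial_x\sigma(\Gamma)\big)=0,\\[2pt]
\partial_t\Gamma+\partial_x\big(h\Gamma\,\partial_x\sigma(\Gamma)\big)=D\,\partial_x^2\Gamma,
\end{cases}\tag{1.1}
$$

for the height $h\ge0$ of a viscous film and the concentration $\Gamma\ge0$ of an insoluble surfactant on its surface. Here $\sigma$ is the surface tension and $D>0$ is the inverse surface Péclet number. The model is due to Borgas, Gaver, Grotberg and Jensen [4, 13, 14], and describes, for instance, the spreading of surfactant on the liquid lining of the lung. The form (1.1) is the regime in which Marangoni stresses dominate gravity and capillarity. Its best known feature is the shock-like step in the height that accompanies a spreading monolayer.

If gravity or capillarity is retained, the equation for $h$ is degenerate parabolic, and global weak solutions are known [1, 5, 10, 11, 12]. These results use estimates on derivatives of $h$ that are lost in (1.1), whose diffusion matrix has rank one. The hyperbolic–parabolic problem was analysed by Renardy [21, 22, 23], who proved local existence results and studied shock profiles; see also the accounts in [10, 11]. To the best of our knowledge, both global existence for large data and uniqueness in the presence of shocks have remained open. The global result in [2] treats a different thin-film model, of first order and Keyfitz–Kranzer type.

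Rank-one diffusion has received more attention in population dynamics. There one replaces one density by a transported ratio and estimates its total variation [3, 6, 18]. In particular, [6] obtains such estimates in the presence of reactions and vacuum. We use a change of variables of this type. Local classical solutions for a class of such systems are constructed in [8]. Global weak solutions for unequal drifts and unequal mobilities are obtained by compensated compactness in [24, 9]. For unequal drifts, Parker [20] derives $BV$ bounds from an Oleĭnik inequality and a parabolic equation for the total flux, and weak solutions need not be unique [7, 20]. None of these results covers (1.1).

We prove that (1.1) is globally well posed and that the film never ruptures. There are two difficulties.

The first is a superlinear feedback between the surfactant flux $J$ and the variation of $h$. The energy estimate for $J$ contains an error of size $\int|J|^3|h_x|$, while variation is produced at the rate $\int|JJ_x|$. We therefore estimate $J$ in $L\log L$ first, which lowers the error to a weighted version of $\int J^2|h_x|$. In a suitable variable, precisely this quantity appears as a *damping* term in the $BV$ estimate.

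The second concerns uniqueness. The $L^1$ stability of the conservation law for $h$ requires control of the difference of two fluxes in $W^{1,1}$, which the $L^1$ distance of the heights does not provide. We compare primitives in the uniform norm instead, using a variable-coefficient version of an estimate of Lions and Souganidis for pathwise Hamilton–Jacobi equations [17]. This loses only a logarithm, which we handle in the manner of Yudovich [25].

Section 2 introduces the notion of solution, the change of variables and a decoupling of the system, and states the results. Section 3 contains the proofs.

## 2. Preliminaries and main result

We work on $\mathbb T=\mathbb R/\mathbb Z$ and put $\Omega_T=(0,T)\times\mathbb T$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$ and $\mathrm{TV}$ for the total variation in $x$. By $v^\ell=\omega_\ell*v$ we denote mollification in $x$ at scale $\ell\le1/4$, with a standard even kernel.

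**Definition 2.1 (Equation of state).** Throughout, $\sigma\in C^\infty([0,\infty))$ satisfies $a:=-\sigma'>0$ and $\sigma''\ge0$.

This includes the linear law $\sigma=1-\Gamma$ and Sheludko's law $\sigma=c_1(1+c_2\Gamma)^{-3}-c_3$ with $c_1,c_2>0$. Set

$$
K(h,\Gamma)=D+a(\Gamma)\Gamma h,\qquad k=\frac1K,\qquad F(h,\Gamma)=\frac{a(\Gamma)h^2}{2K(h,\Gamma)}.
$$

Then (1.1) reads

$$
h_t+\big(JF(h,\Gamma)\big)_x=0,\qquad \Gamma_t+J_x=0,\qquad J=-K(h,\Gamma)\Gamma_x.\tag{2.1}
$$

Following Kruzhkov [15], a bounded distributional solution $u\in C([0,T];L^1)$ of $u_t+\partial_x[f(t,x,u)]=Q(t,x,u)$ is an *entropy solution* if, for every constant $c$ in the domain of $f$,

$$
\partial_t|u-c|+\partial_x\big[\operatorname{sgn}(u-c)(f(u)-f(c))\big]\le\operatorname{sgn}(u-c)\big(Q(u)-f_x(c)\big).\tag{2.2}
$$

**Definition 2.2 (Notion of solution).** A pair $(h,\Gamma)$ is an entropy solution of (2.1) on $[0,T]$ if

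$$
h\in C([0,T];L^1)\cap L^\infty(0,T;BV),\qquad \Gamma\in C(\overline{\Omega}_T)\cap L^\infty(0,T;H^1),\qquad J\in L^2(0,T;H^1),
$$

the equations (2.1) hold in distributions, and $h$ satisfies (2.2) with $f=JF(\cdot,\Gamma)$ and $Q=0$. For (1.1) we also require $h,\Gamma\ge0$.

Thus $h$ and $\Gamma_x$ may jump, but $J$ may not. Since $F_{hh}=aD^2/K^3>0$, the entropy condition says that the film is thicker on the upstream side of a shock. As $\int kJ\,dx=0$, the flux has a zero at almost every time, so

$$
\|J\|_\infty^2\le2\int|JJ_x|\,dx\le2\|J\|_2\|J_x\|_2.\tag{2.3}
$$

In particular $J\in L^4(0,T;L^\infty)$.

### 2.1. Change of variables

For $R,\Gamma\ge0$ define $H(R,\Gamma)$ by

$$
\partial_\Gamma H=F(H,\Gamma),\qquad H(R,0)=R.
$$

The solution exists for all $\Gamma\ge0$ because $0\le F\le h/(2\Gamma)$. Moreover $H(0,\Gamma)=0$ and $H_R=\exp\int_0^\Gamma F_h\ge1$. Hence $H(\cdot,\Gamma)$ is a diffeomorphism of $[0,\infty)$, and $H/R$ is smooth and positive. We define $R=R(h,\Gamma)$ by $h=H(R,\Gamma)$.

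For the linear law, $R^{-3}=h^{-3}+3\Gamma/(2Dh^2)$. So $R$ is a version of the ratio $h^2/\Gamma$ which stays regular where $\Gamma=0$.

We compute

$$
F_h=\frac{ah(K+D)}{2K^2},\qquad F_\Gamma=-\frac{h^2(\sigma''D+a^2h)}{2K^2},
$$

and therefore

$$
-H_{\Gamma\Gamma}=-(F_\Gamma+FF_h)=\frac{\sigma''Dh^2}{2K^2}+\frac{a^3\Gamma h^4}{4K^3}=:P(h,\Gamma)\ge0.\tag{2.4}
$$

Put $S(R,\Gamma)=kP/H_R$.

**Lemma 2.3 (Damped variable).** *Given $R^*,\Gamma^*>0$, there is an increasing smooth diffeomorphism $\psi:(0,\infty)\to\mathbb R$ such that $1/\psi'$ is bounded on $(0,R^*]$, and $G:=\psi'S\ge0$ is smooth on $[0,R^*]\times[0,\Gamma^*]$ and satisfies there*

$$
G_R\ge c\,\Gamma R\quad\text{for some }c>0.\tag{2.5}
$$

*Proof.* By (2.4), $S=\sigma''(\Gamma)R^2s_1+\Gamma R^4s_2$, with $s_1,s_2$ smooth and positive on the rectangle. Choose $\Lambda>0$ such that both functions $e^{\Lambda R}s_i$ increase in $R$ there. Put $\psi(R)=\int_1^R\xi^{-2}e^{\Lambda\xi}\,d\xi$. Then

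$$
G=\sigma''e^{\Lambda R}s_1+\Gamma R^2e^{\Lambda R}s_2,
$$

and (2.5) follows. ∎

We write $Z=\psi(R)$. A lower bound on $Z$ excludes rupture, since $h\ge R$.

### 2.2. Decoupling the system

#### 2.2.1. Transport step

We call $(\Gamma,J)$ *admissible* if $\Gamma\in C(\overline\Omega_T)$, $J\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and

$$
0\le\Gamma\le\Gamma^*,\qquad\Gamma_t+J_x=0,\qquad|\Gamma_x|\le|J|/D.
$$

Given such a pair, we solve

$$
u_t+\big(JF(u,\Gamma)\big)_x=Q(u):=-JP(u,\Gamma)\big(\Gamma_x+Jk(u,\Gamma)\big).\tag{2.6}
$$

The source vanishes on solutions of (2.1). It is chosen so that, for smooth $u=H(R,\Gamma)$, equation (2.6) is equivalent to

$$
Z_t+JF_hZ_x=-J^2G(R,\Gamma).\tag{2.7}
$$

Indeed, by (2.4), the left-hand side of (2.6) equals $H_R(R_t+JF_hR_x)-J\Gamma_xP$.

#### 2.2.2. Diffusion step

A coefficient $\kappa\in C([0,T];L^1)$ with $0<\kappa_-\le\kappa\le\kappa_+$ is *regular with bound $A$* if

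$$
|\partial_t\kappa|\le\mu_t(dx)\,dt+g\,dx\,dt,\qquad\|\mu_t(\mathbb T)\|_{L^4(0,T)}+\|g\|_{L^2(\Omega_T)}\le A,\tag{2.8}
$$

for some measures $\mu_t\ge0$ and some function $g\ge0$. Given $\kappa$, we solve

$$
\Gamma_t=(\kappa^{-1}\Gamma_x)_x,\qquad\Gamma(0)=\Gamma_0,\qquad J:=-\Gamma_x/\kappa.\tag{2.9}
$$

#### 2.2.3. Combining the steps

A fixed point of the map $\kappa\mapsto(\Gamma,J)\mapsto u\mapsto k(u,\Gamma)$ gives an entropy solution of (2.1). Our results are as follows.

**Theorem 2.4 (Global well-posedness).** *Let $D>0$, let $h_0\in BV(\mathbb T)$ with $\operatorname{ess\,inf}h_0>0$, and let $0\le\Gamma_0\in H^1(\mathbb T)$. Then (1.1) has exactly one entropy solution with these data on every interval $[0,T]$. There is a constant $C$ such that, for all $t\ge0$,*

$$
C^{-1}\le h\le C,\qquad\mathrm{TV}(h(t))+\|\Gamma(t)\|_{H^1}\le C,\qquad\int_0^\infty\|J\|_{H^1}^2\,dt\le C.\tag{2.10}
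$$

*Moreover, with $\bar\Gamma=\int\Gamma_0\,dx$, there is $h_\infty\in BV(\mathbb T)$, $h_\infty\ge C^{-1}$, such that*

$$
\|h(t)-h_\infty\|_1+\|\Gamma(t)-\bar\Gamma\|_\infty\le Ce^{-2\pi^2Dt}.\tag{2.11}
$$

Uniqueness does not depend on the particular form of $F$ and $K$.

**Theorem 2.5 (Stability).** *Let $F$ and $K>0$ be arbitrary smooth functions on a compact rectangle. Let $(h_i,\Gamma_i)$, $i=1,2$, be entropy solutions of (2.1) on $[0,T]$ with values in this rectangle, such that $\int h_1=\int h_2$ and $\int\Gamma_1=\int\Gamma_2$. Then*

$$
\sup_{t\le T}\big(\|h_1-h_2\|_2+\|\Gamma_1-\Gamma_2\|_2\big)\le C\big(\|h_1(0)-h_2(0)\|_1+\|\Gamma_1(0)-\Gamma_2(0)\|_1\big)^\vartheta.
$$

*The constants $C,\vartheta>0$ depend only on $F$, $K$, $T$ and the norms in Definition 2.2.*

**Remark 2.6.**

1. Scaling and even reflection give the same results on any bounded interval with the no-flux condition $J=0$.
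2. Theorem 2.5 also applies to (1.1) with $D=0$, as long as $h$ and $\Gamma$ stay away from zero. We make no claim of global existence for $D=0$, for non-convex $\sigma$, or for initially dry films.

## 3. Proof of the main result

Sections 3.1 and 3.2 treat the two steps separately. Section 3.3 combines them to obtain a global solution, and Section 3.4 proves Theorem 2.5.

Before mollifying in time, we extend $\Gamma$ and $\kappa$ evenly, and $J$ oddly, across $t=0$ and $t=T$. This preserves the relation $\Gamma_t+J_x=0$.

### 3.1. Estimates for the transport step

We need Kruzhkov's estimate for coefficients of Sobolev regularity.

**Lemma 3.1 ($L^1$ stability).** *Let $f_i=J_iF(\cdot,\Gamma_i)$, with $J_i\in L^2(0,T;H^1)$ and $\Gamma_i\in L^\infty(0,T;H^1)$. Let $u_i$ be entropy solutions with fluxes $f_i$ and a common source $Q$, where $|Q|+|Q_u|\le\lambda(t)\in L^1(0,T)$. Assume $u_1\in L^\infty(0,T;BV)$ and put $e=f_1-f_2$. Then*

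$$
\|(u_1-u_2)(t)\|_1\le\exp\Big(\int_0^t\lambda\Big)\Big(\|(u_1-u_2)(0)\|_1+\int_0^t\Big[\|e_u\|_\infty\mathrm{TV}(u_1)+\big\|\sup_u|e_x|\big\|_1\Big]ds\Big).
$$

*Here $u$ ranges over a compact interval containing the values of $u_1$ and $u_2$.*

*Proof.* Write $u=u_1(t,x)$, $v=u_2(t,x')$, $\mathfrak s=\operatorname{sgn}(u-v)$, and $q_i(x)=\mathfrak s\,(f_i(x,u)-f_i(x,v))$. Double the variables as in [15], with weight $\omega_\ell(x-x')$, and merge the two times. This gives

$$
\begin{aligned}
\frac d{dt}\iint|u-v|\,\omega_\ell\le{}&\iint\big(q_1(x)-q_2(x')\big)\,\omega_\ell'\\
&+\iint\mathfrak s\,\big[f_{2,x}(x',u)-f_{1,x}(x,v)+Q(x,u)-Q(x',v)\big]\,\omega_\ell,
\end{aligned}
$$

where on $\{u=v\}$ the symbol $\mathfrak s$ stands for some value in $[-1,1]$.

After integration by parts in $x$, the contribution of $(q_1-q_2)(x')$ is at most $\|e_u\|_\infty\mathrm{TV}(u_1)$. Replacing $f_{2,x}$ by $f_{1,x}$ costs at most $\|\sup_u|e_x|\|_1$.

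Now let $\ell\to0$. The function $\partial_xq_1$ is Lipschitz in $(u,v)$ with an integrable constant, and translations are continuous in $L^1$. Since $\int z\omega_\ell'(z)\,dz=-1$, the term containing $q_1(x)-q_1(x')$ tends to $-\int\partial_xq_1$. The terms containing $f_{1,x}$ tend to $+\int\partial_xq_1$, so these limits cancel. The source contributes at most $\lambda\|u_1-u_2\|_1$, and Gronwall's lemma concludes the proof. ∎

**Lemma 3.2 (Closedness).** *Let $u_n$ be uniformly bounded entropy solutions of (2.6) with coefficients $(\Gamma_n,J_n)$. Suppose that $u_n\to u>0$ in $C([0,T];L^1)$, that $\Gamma_n\to\Gamma$ uniformly and in $L^2(0,T;H^1)$, and that $J_n\to J$ in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1)$. Then $u$ is an entropy solution with coefficients $(\Gamma,J)$.*

*Proof.* If $\{u=c\}$ is a null set, then $\operatorname{sgn}(u_n-c)$ converges strongly in $L^2$, and every term in (2.2) passes to the limit. The remaining values of $c$ are countably many. For each of them, take limits from above and from below, and average the two inequalities. ∎

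**Proposition 3.3 (Damped $BV$ estimate).** *Let $(\Gamma,J)$ be admissible. Let $u_0\in BV$ satisfy $\operatorname{ess\,inf}u_0>0$ and $R(u_0,\Gamma(0))\le R^*$. Then (2.6) has a unique entropy solution with datum $u_0$. It satisfies*

$$
R\le R^*,\qquad Z(t)\ge\operatorname{ess\,inf}Z(0)-C\int_0^t\|J\|_\infty^2,\tag{3.1}
$$

$$
\mathrm{TV}(Z(t))+c\int_0^t\!\!\int\Gamma J^2|\partial_x(R^2)|\le\mathrm{TV}(Z(0))+C\int_0^t\!\!\int\big(|JJ_x|+|J|^3\big),\tag{3.2}
$$

*and, in the sense of measures,*

$$
|\partial_tk(u,\Gamma)|\le C\big(\Gamma|J|\,|\partial_x(R^2)|+|J_x|+J^2\big).\tag{3.3}
$$

*The constants depend only on $D,\sigma,R^*,\Gamma^*$.*

*Proof.* First mollify $(\Gamma,J)$ in $(t,x)$, and $Z(0)$ in $x$. With these smooth data, solve

$$
Z_t+JF_hZ_x=-J^2G+\varepsilon\nu Z_{xx},\qquad\nu:=\psi'/H_R.
$$

The maximum principle gives (3.1). The equation is therefore uniformly parabolic on the range of $Z$, and has a global classical solution [16, Ch. V]. The derivative $\zeta=Z_x$ solves

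$$
\zeta_t+(JF_h\zeta)_x-\varepsilon(\nu\zeta_x)_x=-J^2G_RR_x-2JJ_xG-J^2G_\Gamma\Gamma_x.
$$

The functions $R_x$ and $\zeta$ have the same sign, so (2.5) yields

$$
\frac d{dt}\int|\zeta|+c\int\Gamma J^2|\partial_x(R^2)|\le C\int\big(|JJ_x|+J^2|\Gamma_x|\big).\tag{3.4}
$$

The function $u=H(R,\Gamma)$ solves (2.6) with $\varepsilon Z_{xx}$ added on the right. This equation and the $BV$ bound give compactness in $C([0,T];L^1)$. Since $u_x=Z_x/\nu+F\Gamma_x$, every smooth convex $\eta$ satisfies

$$
\varepsilon\eta'(u)Z_{xx}\le\varepsilon\big(\eta'(u)Z_x\big)_x+C_\eta\,\varepsilon\|\Gamma_x\|_\infty|Z_x|.
$$

The right-hand side tends to zero in distributions. Hence any limit as $\varepsilon\to0$ is an entropy solution.

Next remove the mollification, using the same compactness and Lemma 3.2. The mollified fluxes converge in $L^2(0,T;H^1)\cap L^4(\Omega_T)$, so the time integral of the right-hand side of (3.4) converges. Along a subsequence, the weights $\Gamma J^2$ converge uniformly in $x$ for almost every $t$. The damping term is therefore lower semicontinuous, by Fatou's lemma. As $|\Gamma_x|\le|J|/D$, we obtain (3.1) and (3.2). Uniqueness follows from Lemma 3.1 with $\lambda=C\|J\|_\infty^2$.

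Finally, $F_hH_R=O(R)$, so $F$ is a Lipschitz function of $(R^2,\Gamma)$. Equation (2.6) gives

$$
|u_t|\le C\big(|J||\partial_x(R^2)|+|J_x|+J^2\big).
$$

Since $|k_h|=a\Gamma k^2\le C\Gamma$ and $\Gamma$ is continuous, the chain rule in $BV$ gives $|\partial_tk(u,\Gamma)|\le C\Gamma|u_t|+C|\Gamma_t|$. This proves (3.3). ∎

### 3.2. Estimates for the diffusion step

**Proposition 3.4 (Flux estimates).** *Let $\kappa$ be regular and $\Gamma_0\in H^1$. The weak solution of (2.9) satisfies $\min\Gamma_0\le\Gamma\le\max\Gamma_0$ and*

$$
\operatorname*{ess\,sup}_{t\le T}\|J\|_2^2+\int_0^T\|J_x\|_2^2\le C\|\Gamma_0'\|_2^2\exp\Big(C\int_0^T\big(\mu_t(\mathbb T)^2+\|g\|_2^{4/3}\big)\Big),\tag{3.5}
$$

*with $C=C(\kappa_\pm)$. Let $\Phi\in C^2(\mathbb R)$ be convex, with $\Phi(0)=\Phi'(0)=0$ and $\Phi''$ bounded, and put $\Psi(J)=J\Phi'(J)-\Phi(J)$. Then, for almost every $t$,*

$$
\int\kappa\Phi(J)(t)+\int_0^t\!\!\int\Phi''(J)J_x^2\le\int\kappa\Phi(J)(0)+\int_0^t\!\!\int\Psi(J)\,|\partial_t\kappa|.\tag{3.6}
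$$

*Proof.* Suppose first that $\kappa$ and $\Gamma_0$ are smooth. Differentiating $\Gamma_x=-\kappa J$ in time gives

$$
(\kappa J)_t=J_{xx}.\tag{3.7}
$$

Hence

$$
\frac d{dt}\int\kappa\Phi(J)+\int\Phi''(J)J_x^2=-\int\Psi(J)\kappa_t.
$$

Take $\Phi=J^2$. By (2.3) and Young's inequality,

$$
\int J^2|\kappa_t|\le\|J_x\|_2^2+C\big(\mu_t(\mathbb T)^2+\|g\|_2^{4/3}\big)\|J\|_2^2,
$$

and (3.5) follows.

In general, let $(\Gamma_n,J_n)$ correspond to mollifications $\kappa_n$ of $\kappa$ and to mollified initial data. The difference $\Gamma_n-\Gamma$ solves the equation with coefficient $\kappa_n$ and source $((\kappa_n^{-1}-\kappa^{-1})\Gamma_x)_x$. The energy estimate therefore gives $\Gamma_n\to\Gamma$ in $L^2(0,T;H^1)$, and $J_n\to J$ in $L^2(\Omega_T)$. This proves (3.5). By interpolation, $J_n\to J$ in $L^2(0,T;C(\mathbb T))$, and $J_n$ is bounded in $L^4(0,T;C(\mathbb T))$.

The left-hand side of (3.6) is lower semicontinuous and the initial term converges, so only the last term needs attention. The function $|\partial_t\kappa_n|$ is bounded by the mollification of $|\partial_t\kappa|$, whose spatial mass converges strongly in $L^2(0,T)$. The functions $\|\Psi(J_n)-\Psi(J)\|_\infty$ are bounded in $L^2(0,T)$ and tend to zero in $L^1$, hence weakly in $L^2$. We may thus replace $\Psi(J_n)$ by $\Psi(J)$. Finally, the mollifications of $\mathbf 1_{(0,t)}\Psi(J)$ converge in $L^2(\mathbb R;C(\mathbb T))$, which gives (3.6). ∎

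### 3.3. Combined estimates

Fix $\Gamma^*>\max\Gamma_0$ and $R^*\ge\operatorname{ess\,sup}R(h_0,\Gamma_0)$, and take $\psi$ from Lemma 2.3. Let $\kappa_+=1/D$, and let $\kappa_-$ be the minimum of $k$ on $\{R\le R^*,\ \Gamma\le\Gamma^*\}$.

**Lemma 3.5 (Local existence).** *If $\|\Gamma_0'\|_2+\mathrm{TV}(Z(0))\le B$, then an entropy solution exists up to a time $T>0$ depending only on $B,D,\sigma,R^*,\Gamma^*$.*

*Proof.* Given $A$, choose $T\le1$ with $T^{1/2}A^2+T^{1/3}A^{4/3}\le1$. The regular coefficients with bound $A$ form a closed convex set $\mathcal K\subset C([0,T];L^1)$.

For $\kappa\in\mathcal K$, the pair given by (2.9) is admissible, and the left-hand side of (3.5) is at most $C(B)$, independently of $A$. Let $u$ solve (2.6) with datum $h_0$. By (3.2), $\mathrm{TV}(R^2)\le C\,\mathrm{TV}(Z)\le C(B)$. By (3.3) and (2.3), $k(u,\Gamma)$ is regular with $g=C|J_x|$ and with a bound $C_1(B)$. We choose $A=C_1(B)$, so that $\kappa\mapsto k(u,\Gamma)$ maps $\mathcal K$ into itself.

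The image is bounded in $L^\infty(0,T;BV)$ and equicontinuous in $L^1$, hence relatively compact. If $\kappa_n\to\kappa$, the energy estimate and (3.5) show that $(\Gamma_n,J_n)$ converges as required in Lemma 3.2. That lemma, compactness, and uniqueness for (2.6) give $u_n\to u$. The map is therefore continuous, and Schauder's theorem provides a fixed point. ∎

The next estimate is the core of the existence proof.

**Proposition 3.6 (Uniform bounds).** *Every entropy solution on $[0,T]$ with data as in Theorem 2.4 satisfies the bounds (2.10) on $[0,T]$, as well as $\mathrm{TV}(Z(t))\le C$. The constant $C$ is independent of $T$.*

*Proof.* The pair $(\Gamma,J)$ is admissible by the maximum principle, and $h$ is an entropy solution of (2.6). So Proposition 3.3 applies to $h$, and then Proposition 3.4 applies to $\kappa=k(h,\Gamma)$. We also have

$$
\frac12\frac d{dt}\|\Gamma-\bar\Gamma\|_2^2=-\int\kappa J^2,\qquad\text{so that}\qquad\iint_{\Omega_T}J^2\le C.\tag{3.8}
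$$

Since $\kappa_-\le\kappa\le\kappa_+$ and $\Gamma_0\in C^{1/2}$, the De Giorgi–Nash theorem [16, Ch. III, §10] bounds $\Gamma(t)$ in $C^\gamma(\mathbb T)$ for some $\gamma>0$, uniformly in $t\ge0$.

Put $\langle J\rangle=(1+J^2)^{1/2}$ and consider the finite quantities

$$
X=\iint_{\Omega_T}\frac{J_x^2}{\langle J\rangle},\qquad Y=\iint_{\Omega_T}|JJ_x|,\qquad Y_3=\iint_{\Omega_T}|J|^3.
$$

*Step 1: the $L\log L$ estimate.* Use (3.6) with $\Phi''=1/\langle J\rangle$, for which $\Psi=\langle J\rangle-1\le|J|$. By (3.3), and then by the damping term in (3.2),

$$
X\le C+C\iint\Gamma J^2|\partial_x(R^2)|+C(Y+Y_3)\le C(1+Y+Y_3).
$$

By Cauchy–Schwarz and (3.8), $Y^2\le X\iint\langle J\rangle J^2\le CX(1+Y_3)$. Hence

$$
Y\le C(1+Y_3).\tag{3.9}
$$

*Step 2: interpolation.* Since $\kappa J=-\Gamma_x$,

$$
\int\kappa|J|^3=-\int\Gamma_x\,J|J|=2\int(\Gamma-\Gamma^\ell)|J|J_x-\int\Gamma^\ell_x\,J|J|.
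$$

Thus $Y_3\le C\ell^\gamma Y+C/\ell$. For a small fixed $\ell$, (3.9) gives $Y+Y_3\le C$. By (2.3), $\int_0^T\|J\|_\infty^2\le C$. Now (3.1) and (3.2) yield $C^{-1}\le h\le C$ and $\mathrm{TV}(Z(t))\le C$.

*Step 3: the $L^2$ estimate.* By (3.3), Step 2 and (2.3),

$$
\begin{aligned}
\int J^2|\partial_t\kappa|&\le C\big(\|J\|_\infty^3+\|J\|_\infty\|J\|_2\|J_x\|_2+\|J\|_\infty^2\|J\|_2^2\big)\\
&\le\|J_x\|_2^2+C\|J\|_\infty^2\|J\|_2^2.
\end{aligned}
$$

Insert this in (3.6) with $\Phi=J^2$. Gronwall's lemma and Step 2 bound $\operatorname{ess\,sup}\|J\|_2$ and $\int_0^T\|J_x\|_2^2$. This bounds $\|\Gamma(t)\|_{H^1}$, for every $t$ by continuity of $\Gamma$. It also bounds the variation of $h=H(R,\Gamma)$. ∎

*Proof of Theorem 2.4.* The constraints $R\le R^*$ and $\Gamma\le\Gamma^*$ are preserved. By Proposition 3.6, Lemma 3.5 can therefore be iterated with a fixed time step. This gives a global solution satisfying (2.10). Uniqueness follows from Theorem 2.5, which is proved below.

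Since $\kappa J^2\ge D\Gamma_x^2$, identity (3.8) and Poincaré's inequality give

$$
\|\Gamma(t)-\bar\Gamma\|_2^2+\int_t^\infty\|J\|_2^2\le Ce^{-8\pi^2Dt}.
$$

Interpolation with the $H^1$ bound proves (2.11) for $\Gamma$.

For $t'>t$ we have $h(t)-h(t')=v_x$, where $v=\int_t^{t'}JF\,ds$ satisfies $\|v\|_1\le Ce^{-4\pi^2Dt}$. The inequality $\|v_x\|_1^2\le C\|v\|_1\mathrm{TV}(v_x)$ shows that $h(t)$ converges in $L^1$ at the stated rate. The limit inherits the bounds in (2.10). ∎

### 3.4. Uniqueness and stability

From now on $F$ and $K$ are as in Theorem 2.5. We extend $F$ smoothly to $h\in\mathbb R$ so that it vanishes for $|h|\ge h^*$, with $h^*$ large. The given solutions remain entropy solutions, because for $c$ outside their range (2.2) reduces to the equation itself.

The first lemma shows that the primitive of the film height depends on the primitive of the concentration without loss of a time derivative. For Hamiltonians independent of $x$, estimates of this kind are due to Lions and Souganidis [17].

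**Lemma 3.7 (Pathwise estimate).** *Let $M_1,M_2$ be smooth, and suppose that $\Gamma_i=\partial_xM_i$, $J_i=-\partial_tM_i$ and $m=M_1-M_2$ are periodic in $x$. Let $u_i$ be entropy solutions of $u_t+(J_iF(u,\Gamma_i))_x=0$ with $|u_i(0)|\le h^*$. Let $y_i$ satisfy*

$$
\partial_xy_i=u_i,\qquad\partial_ty_i=-J_iF(u_i,\Gamma_i),
$$

*and suppose that $w=y_1-y_2$ is periodic. Let $b(t)\ge\|J_i\|_\infty+\|\partial_x\Gamma_i\|_\infty$ for $i=1,2$, and put*

$$
\Theta=b^2+\|\partial_xJ_1\|_\infty+\|\partial_xJ_2\|_\infty,\qquad\delta(t)=\max_{s\le t}\|m(s)\|_\infty.
$$

*Then, with $C$ depending only on $F$ and $h^*$,*

$$
\|w(t)\|_\infty\le\|w(0)\|_\infty+C\int_0^t\big(\|m_t\|_\infty+b\|m_x\|_\infty\big),\tag{3.10}
$$

$$
\|w(t)\|_\infty\le\|w(0)\|_\infty+C\delta(t)+C\int_0^t\big(\Theta\delta+b\|m_x\|_\infty\big).\tag{3.11}
$$

*Proof.* For smooth fluxes, entropy solutions are $L^1$-contractive and are limits of vanishing viscosity [15]. We may therefore assume that the initial data are smooth and work with the viscous equation.

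For $\theta\in[0,1]$ let $(\Gamma,J)$ correspond to $M_2+\theta m$, and solve

$$
y_t+JF(y_x,\Gamma)=\varepsilon y_{xx},\qquad y(0)=y_2(0)+\theta w(0).
$$

By comparison, $u=y_x$ satisfies $|u|\le h^*$. Put $L=\partial_t+JF_h\partial_x-\varepsilon\partial_x^2$. The periodic function $\dot y=\partial_\theta y$ solves

$$
L\dot y=Fm_t-JF_\Gamma m_x,\qquad\dot y(0)=w(0).
$$

The maximum principle and integration in $\theta$ give (3.10).

For (3.11), replace $\delta$ by a smooth, positive, nondecreasing majorant arbitrarily close to it. Below, $O(\varepsilon)$ may depend on this majorant and on the smooth coefficients. We have

$$
Lu=-J_xF-JF_\Gamma\Gamma_x,\qquad L\Gamma=-J_x+JF_h\Gamma_x+O(\varepsilon).
$$

Hence $|L[F(u,\Gamma)]|\le C(\Theta+\varepsilon u_x^2)+O(\varepsilon)$. Subtracting $Fm$ from $\dot y$ cancels the term containing $m_t$:

$$
L(\dot y-Fm)=-J(F_\Gamma+FF_h)m_x-m\,L[F(u,\Gamma)]+O(\varepsilon)(1+|u_x|).
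$$

Consequently

$$
|L(\dot y-Fm)|\le Cb\|m_x\|_\infty+C\delta(\Theta+\varepsilon u_x^2)+O(\varepsilon).
$$

On the other hand, $L(\delta u^2)\le C\delta'+C\delta\Theta-2\delta\varepsilon u_x^2$. For $C_1$ large we obtain

$$
L\big(\pm(\dot y-Fm)+C_1\delta u^2\big)\le C\big(b\|m_x\|_\infty+\delta\Theta+\delta'\big)+O(\varepsilon).
$$

Apply the maximum principle, integrate in $\theta$, and let $\varepsilon\to0$. ∎

Next we estimate the adjoint kernels of $\kappa\partial_s-\partial_x^2$ by the method of Nash [19]. Let $\kappa$ be smooth and regular with bound $A$. Fix $t\le1$, $x_0\in\mathbb T$ and $\ell\le1/4$. For $j=0,1$ let $I_j(s,x)$ solve

$$
(\kappa I_j)_s+\partial_x^2I_j=0\quad\text{for }0<s<t,\qquad(\kappa I_j)(t,x)=\omega_\ell^{(j)}(x_0-x).
$$

For $v\in H^1(0,t;L^2)\cap L^2(0,t;H^2)$, integration by parts gives

$$
\partial_x^jv^\ell(t,x_0)=\int(\kappa I_jv)(0)\,dx+\int_0^t\!\!\int I_j\,(\kappa v_s-v_{xx}).\tag{3.12}
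$$

We write $\tau=t-s+\ell^2$ and $N=\log(1/\ell)$.

**Lemma 3.8 (Kernel bounds).** *With $C=C(\kappa_\pm,A)$,*

$$
\|I_j\|_1\le C\tau^{-j/2},\qquad\|I_j\|_2\le C\tau^{-j/2-1/4},
$$

$$
\int_0^t\tau^{3/4}\|\partial_xI_0\|_2^2\,ds\le C,\qquad\int_0^t\tau\|\partial_xI_1\|_1^2\,ds\le CN.
$$

*Proof.* We use $\tau\in[\ell^2,t+\ell^2]$ as the time variable, and intersect all intervals with this range. Put $\alpha=\|\kappa_\tau\|_1$, so that $\int\alpha^2\le A^2$.

Let $\rho>0$ be Lipschitz with $|\rho_x|\le\lambda^{-1/2}\rho$, where $\lambda\le2$. Test the equation for $I=I_j$ with $\rho^2I$, and bound the term containing $\kappa_\tau$ by $\alpha\|\rho I\|_\infty^2$. Using $\|v\|_\infty^2\le\|v\|_2^2+2\|v\|_2\|v_x\|_2$, we find

$$
\frac d{d\tau}\int\kappa\rho^2I^2+\|\rho I_x\|_2^2\le C(\alpha^2+\lambda^{-1})\|\rho I\|_2^2.\tag{3.13}
$$

*The case $j=0$.* We have $I_0\ge0$ and $\int\kappa I_0=1$. Take $\rho=\lambda=1$ in (3.13), and put

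$$
E=\exp\Big(-C\int_{\ell^2}^\tau(1+\alpha^2)\Big)\int\kappa I_0^2.
$$

Nash's inequality $\|v\|_2^6\le C\|v\|_1^4\|v\|_{H^1}^2$ gives $E'\le-c\|I_0\|_{H^1}^2\le-cE^3$. Since $E(\ell^2)\le C/\ell$, we obtain $E\le C\tau^{-1/2}$ and

$$
\int_\lambda^{2\lambda}\|\partial_xI_0\|_2^2\,d\tau\le C\lambda^{-1/2}.
$$

Summing over $\lambda=2^n\ell^2$ proves the claims for $I_0$.

*The case $j=1$.* Here $\kappa I_1=-\varphi_x$, where $\varphi_\tau=(\kappa^{-1}\varphi_x)_x$ and $\varphi(\ell^2)=\omega_\ell(x_0-\cdot)$. Nash's argument gives $\|\varphi\|_2^2\le C\tau^{-1/2}$. For every Lipschitz weight $\rho$,

$$
\frac d{d\tau}\|\rho\varphi\|_2^2+c\|\rho I_1\|_2^2\le C\|\rho_x\varphi\|_2^2.
$$

The choice $\rho=d:=\operatorname{dist}(\cdot,x_0)$ gives $\|d\,\varphi\|_2^2\le C\tau^{1/2}$. Now take $\rho=1+d/\sqrt\lambda$, with $\lambda=2^n\ell^2\le t+\ell^2$ and $n\ge1$. Then

$$
\int_{\lambda/2}^{\lambda}\|\rho I_1\|_2^2\,d\tau\le C\lambda^{-1/2}.
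$$

So $\|\rho I_1\|_2^2\le C\lambda^{-3/2}$ at some time in $[\lambda/2,\lambda]$. For $n=0$, the same bound holds at $\tau=\lambda$ by the choice of datum. Starting from that time, (3.13) yields

$$
\sup_{[\lambda,2\lambda]}\|\rho I_1\|_2^2+\int_\lambda^{2\lambda}\|\rho\,\partial_xI_1\|_2^2\,d\tau\le C\lambda^{-3/2}.
$$

Finally, $\|v\|_1^2\le2\sqrt\lambda\,\|\rho v\|_2^2$, and there are at most $CN$ dyadic intervals. ∎

For $0\le\beta\in L^2(0,1)$ define

$$
\beta_\ell(t)=\Big(\frac1N\int_0^t\frac{\beta(s)^2}{t-s+\ell^2}\,ds\Big)^{1/2}.
$$

Since $\int\kappa I_1=0$, we have $\|I_1\|_\infty\le\|\partial_xI_1\|_1$. Cauchy–Schwarz and Fubini's theorem therefore give

$$
\int_0^t\big(\|I_1\|_\infty+\|\partial_xI_1\|_1\big)\beta\,ds\le CN\beta_\ell(t),\qquad\|\beta_\ell\|_{L^2(0,1)}\le C\|\beta\|_{L^2(0,1)}.\tag{3.14}
$$

**Corollary 3.9 (Logarithmic bound for the flux).** *In the setting of Proposition 3.4, for $t\le\min(T,1)$ and with $C$ independent of $\ell$,*

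$$
\int_0^t\|\partial_xJ^\ell\|_\infty\,ds\le C+CNt^{1/2}.
$$

*Proof.* It suffices to treat the smooth approximations in the proof of Proposition 3.4. By (3.7), $\kappa J_t-J_{xx}=-\kappa_tJ$. By (2.3) and (3.5), the function

$$
\beta:=\|\kappa_tJ\|_1\le\mu_t(\mathbb T)\|J\|_\infty+\|g\|_2\|J\|_2
$$

is bounded in $L^2$ in time. Hence (3.12), Lemma 3.8 and (3.14) give $\|\partial_xJ^\ell(t)\|_\infty\le Ct^{-3/4}+CN\beta_\ell(t)$. Integrate in time. ∎

*Proof of Theorem 2.5.* Define primitives $M_i$ and $y_i$, vanishing at $(t,x)=(0,0)$, by

$$
\partial_xM_i=\Gamma_i,\quad\partial_tM_i=-J_i,\qquad\partial_xy_i=h_i,\quad\partial_ty_i=-J_iF(h_i,\Gamma_i).
$$

Because the masses agree, $m=M_1-M_2$ and $w=y_1-y_2$ are periodic. Put

$$
b=1+\sum_i\big(\|J_i\|_\infty+\|\partial_x\Gamma_i\|_\infty\big),\qquad\beta=1+\sum_i\|\partial_xJ_i\|_2.
$$

Then $\beta\in L^2(0,T)$, and $b^2\le C\beta$ by (2.3). For $t\le\min(T,1)$ we estimate

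$$
W(t)=\max_{s\le t}\|w\|_\infty,\qquad\delta(t)=\max_{s\le t}\|m\|_\infty,\qquad V(t)=\int_0^tb\|m_x\|_\infty\,ds
$$

in terms of $e_0=W(0)+\delta(0)$. All constants are independent of $\ell$.

**Transport part.** Mollify $M_i$ in $(t,x)$ to obtain smooth functions $M_{i,n}$. Let $y_{i,n}$ be the corresponding primitives in Lemma 3.7, with initial values $y_i(0)$. By Lemma 3.1, $\partial_xy_{i,n}\to h_i$ in $C([0,T];L^1)$. The spatial means of $y_{i,n}$ converge as well, so $y_{i,n}\to y_i$ uniformly.

Apply (3.10) to each pair $(M_{i,n},M_{i,n}^\ell)$, and (3.11) to the pair $(M_{1,n}^\ell,M_{2,n}^\ell)$. Then let $n\to\infty$. Since $\|J_i-J_i^\ell\|_\infty\le\ell^{1/2}\beta$ and $\|\Gamma_i-\Gamma_i^\ell\|_\infty\le C\ell^{1/2}$, we get

$$
W(t)\le e_0+C\ell^{1/2}+C\delta(t)+CV(t)+C\int_0^t\Theta_\ell\,\delta,\tag{3.15}
$$

where $\Theta_\ell=b^2+\sum_i\|\partial_xJ_i^\ell\|_\infty$.

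The coefficients $k_i=k(h_i,\Gamma_i)$ are regular, because (2.1) gives

$$
|\partial_tk_i|\le C\big(|J_i||\partial_xh_i|+J_i^2+|\partial_xJ_i|\big).
$$

Hence Corollary 3.9 yields

$$
\int_0^t\Theta_\ell\le C+CNt^{1/2}.\tag{3.16}
$$

**Diffusion part.** Since $k_i\,\partial_tM_i=\partial_x^2M_i$,

$$
k_1m_t-m_{xx}=J_2(k_1-k_2)=J_2\big(Bw_x+\widetilde Bm_x\big).
$$

Here $\widetilde B$ is bounded, and

$$
B=\int_0^1k_h\big(h_2+\theta(h_1-h_2),\Gamma_1\big)\,d\theta\in L^\infty(0,T;BV).
$$

We use (3.12) with $v=m$ and with $\kappa$ a mollification of $k_1$. This produces the extra source $(\kappa-k_1)m_t$, which tends to zero in $L^2(\Omega_T)$ as the mollification is removed. For fixed $\ell$ its contribution vanishes in the limit, while the kernel bounds are uniform. The remaining sources satisfy

$$
\Big|\int I_jJ_2Bw_x\Big|\le W\,\mathrm{TV}(I_jJ_2B),\qquad\Big|\int I_jJ_2\widetilde Bm_x\Big|\le Cb\|m_x\|_\infty\|I_j\|_1.
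$$

For $j=0$, the product rule and $b^2\le C\beta$ give

$$
\mathrm{TV}(I_0J_2B)\le C\big(\|\partial_xI_0\|_2+\beta\|I_0\|_2+b\|I_0\|_\infty\big)\le C\big(\|\partial_xI_0\|_2+\beta\|I_0\|_2\big).
$$

By Lemma 3.8, the time integral of this is at most $Ct^{1/8}$. Letting $\ell\to0$ in (3.12), we obtain

$$
\delta(t)\le e_0+Ct^{1/8}W(t)+CV(t).\tag{3.17}
$$

For $j=1$ we have $\mathrm{TV}(I_1J_2B)\le C\beta\|\partial_xI_1\|_1$. By (3.14) and $\|m_x-m_x^\ell\|_\infty\le C\ell^{1/2}$,

$$
\|m_x(t)\|_\infty\le C\ell^{1/2}+\frac{Ce_0}{\sqrt t}+CN\beta_\ell(t)W(t)+C\int_0^t\frac{b\|m_x\|_\infty}{\sqrt{t-s}}\,ds.
$$

Multiply by $b(t)$ and integrate in time. Since $b\in L^4$, we have $\int_s^tb(t')(t'-s)^{-1/2}\,dt'\le Ct^{1/4}$. Therefore

$$
V(t)\le C(e_0+\ell^{1/2})+CN\int_0^tb\beta_\ell W+Ct^{1/4}V(t).\tag{3.18}
$$

**Combining the two parts.** For small $t$, the last term of (3.18) can be absorbed. So can the term $Ct^{1/8}W$ that appears when (3.17) is inserted in (3.15). Thus $U=W+\delta+V$ satisfies

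$$
U(t)\le C(e_0+\ell^{1/2})+C\int_0^t\big(\Theta_\ell+Nb\beta_\ell\big)U\,ds.
$$

By (3.14), $\int_0^tb\beta_\ell\le C\|b\|_{L^2(0,t)}\le Ct^{1/4}$. Together with (3.16), Gronwall's lemma gives

$$
U(t)\le C(e_0+\ell^{1/2})\,\ell^{-C_2t^{1/4}}.
$$

Choose $t_0$ so small that the absorptions are valid and $C_2t_0^{1/4}\le1/4$. If $e_0=0$, let $\ell\to0$. If $0<e_0\le1/2$, take $\ell=e_0^2$. In both cases $U(t_0)\le Ce_0^{1/2}$, and this is trivial for $e_0>1/2$.

The time $t_0$ depends only on $F$, $K$ and the norms in Definition 2.2, and the argument does not use the normalisation of the primitives. Finitely many repetitions therefore give

$$
W(T)+\delta(T)\le Ce_0^{2\vartheta}\quad\text{for some }\vartheta>0.
$$

Finally, $e_0$ is at most the $L^1$ distance of the initial data, and integration by parts gives

$$
\|h_1-h_2\|_2^2\le\|w\|_\infty\mathrm{TV}(h_1-h_2),\qquad\|\Gamma_1-\Gamma_2\|_2^2\le\|m\|_\infty\mathrm{TV}(\Gamma_1-\Gamma_2).
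$$

This proves Theorem 2.5 and completes the proof of Theorem 2.4. ∎

## References

1. J. W. Barrett, H. Garcke, R. Nürnberg, *Finite element approximation of surfactant spreading on a thin film*, SIAM J. Numer. Anal. 41 (2003), 1427–1464.
2. R. Barthwal, P. Öffner, C. Rohde, *Global existence for a class of Keyfitz–Kranzer systems with application to thin-film flows*, arXiv:2604.16000.
3. M. Bertsch, M. E. Gurtin, D. Hilhorst, *On interacting populations that disperse to avoid crowding: the case of equal dispersal velocities*, Nonlinear Anal. 11 (1987), 493–499.
4. M. S. Borgas, J. B. Grotberg, *Monolayer flow on a thin film*, J. Fluid Mech. 193 (1988), 151–170.
5. G. Bruell, R. Granero-Belinchón, *On a thin film model with insoluble surfactant*, arXiv:1908.06406.
6. J. A. Carrillo, S. Fagioli, F. Santambrogio, M. Schmidtchen, *Splitting schemes and segregation in reaction cross-diffusion systems*, SIAM J. Math. Anal. 50 (2018), 5695–5718.
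7. J. A. Carrillo, A. Jüngel, J. Skrzeczkowski, Y. Yao, *Non-uniqueness of weak solutions to cross-diffusion systems with advection*, arXiv:2606.25783.
8. P.-É. Druet, K. Hopf, A. Jüngel, *Hyperbolic–parabolic normal form and local classical solutions for cross-diffusion systems with incomplete diffusion*, Comm. Partial Differential Equations 48 (2023).
9. C. Elbar, *Global existence for a system without self-diffusion and different mobilities*, arXiv:2604.14775.
10. J. Escher, M. Hillairet, Ph. Laurençot, Ch. Walker, *Global weak solutions for a degenerate parabolic system modeling the spreading of insoluble surfactant*, Indiana Univ. Math. J. 60 (2011); arXiv:1006.5780.
11. J. Escher, M. Hillairet, Ph. Laurençot, Ch. Walker, *Weak solutions to a thin film model with capillary effects and insoluble surfactant*, Nonlinearity 25 (2012), 2423–2441.
12. H. Garcke, S. Wieland, *Surfactant spreading on thin viscous films: nonnegative solutions of a coupled degenerate system*, SIAM J. Math. Anal. 37 (2006), 2025–2048.
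13. D. P. Gaver, J. B. Grotberg, *The dynamics of a localized surfactant on a thin film*, J. Fluid Mech. 213 (1990), 127–148.
14. O. E. Jensen, J. B. Grotberg, *Insoluble surfactant spreading on a thin viscous film: shock evolution and film rupture*, J. Fluid Mech. 240 (1992), 259–288.
15. S. N. Kruzhkov, *First order quasilinear equations in several independent variables*, Math. USSR-Sb. 10 (1970), 217–243.
16. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
17. P.-L. Lions, P. E. Souganidis, *Fully nonlinear stochastic partial differential equations: non-smooth equations and applications*, C. R. Acad. Sci. Paris Sér. I 327 (1998), 735–741.
18. A. R. Mészáros, G. Parker, *On a cross-diffusion system with independent drifts and no self-diffusion: the existence of totally mixed solutions*, arXiv:2504.18484.
19. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.
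20. G. Parker, *On the hyperbolic structure of advection-cross-diffusion systems in one spatial dimension*, arXiv:2612.37659.
21. M. Renardy, *On an equation describing the spreading of surfactants on thin films*, Nonlinear Anal. 26 (1996), 1207–1219.
22. M. Renardy, *A singularly perturbed problem related to surfactant spreading on thin films*, Nonlinear Anal. 27 (1996), 287–296.
23. M. Renardy, *A degenerate parabolic-hyperbolic system modeling the spreading of surfactants*, SIAM J. Math. Anal. 28 (1997), 1048–1063.
24. J. Skrzeczkowski, *Global solutions to cross-diffusion systems with independent advections in one dimension*, arXiv:2603.20153.
25. V. I. Yudovich, *Non-stationary flow of an ideal incompressible liquid*, USSR Comput. Math. Math. Phys. 3 (1963), 1407–1456.
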